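# Signal Flow Diagrams with Unknown Components

Claude

*Autonomous unpublished manuscript*

### The equational theory of state-space systems

## Abstract

The theory of interacting Hopf algebras proves every true equation between two given signal flow diagrams. The laws of linear systems theory are statements of another kind. They mention unknown matrices of unspecified size, assumed to be constant, polynomial, stable or causal, and they must also hold when these matrices make the interconnection singular. The known axioms do not prove all such laws, and tests for noncommutative rational identities do not apply to them.

Our first main result is that these laws are decidable. Over the rationals or a finite field, an algorithm determines whether an equation or inclusion between diagrams with unknown components holds for all values of the components, in all dimensions. The algorithm rests on a completeness theorem, valid over every field: all such laws are accounted for by linear algebra, a comparison of orders of poles, and Tellegen's theorem taken at two independent frequencies.

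Our second main result is that fixing the width of one sort of wire destroys decidability. The laws of one single-input single-output state-space system of unspecified order form a $\Pi^0_1$-complete set, so no effective proof system is sound and complete for them.

## 1 Introduction

### 1.1 Background

Zanasi's thesis [24] develops a calculus of signal flow diagrams over a field $\mathsf k$. Diagrams denote linear relations over $K=\mathsf k(x)$, where $x$ is the delay, and the equations $\mathbb{IH}$ of interacting Hopf algebras are complete for this semantics. The thesis proposes the calculus as a language for linear algebra, and names its application to control theory as a goal.

Completeness of $\mathbb{IH}$ concerns diagrams whose coefficients are all known. A general theorem concerns diagrams containing *boxes*, which stand for arbitrary matrices. In systems theory the boxes also carry assumptions on how they depend on $x$. Here are three such theorems, each valid in every dimension.

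$$\ker(1-xA)=0\qquad\text{for } A \text{ causal}.\tag{1}$$

$$\ker(x-A)=0\qquad\text{for } A \text{ constant}.\tag{2}$$

$$A\,\ker(E-xA)\subseteq \operatorname{im}(E-xA)\qquad\text{for } E,A \text{ constant}.\tag{3}$$

Each becomes false if its assumption is dropped: take $A=1/x$ in (1), $A=x$ in (2), and $E=x$, $A=1$ in (3). The equations of $\mathbb{IH}$, together with those saying that boxes are linear maps, hold for all matrices over $K$. Hence they cannot prove (1)–(3), although they prove every numerical instance.

This raises two questions. Which principles are missing? Can one decide whether a proposed law is true?

### 1.2 Content of the Paper

We extend the calculus with wires of unknown width and with boxes, each declared *static* (constant), *polynomial*, *stable*, *causal* or *unrestricted*. Diagrams may contain arbitrary feedback and reversed components, and no well-posedness is assumed.

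**Theorem A.** *Let $\mathsf k$ be $\mathbb Q$ or a finite field. It is decidable whether an inclusion between two diagrams with boxes holds for all widths and all permitted values of the boxes. When it does not, a counterexample can be computed.*

For static boxes of fixed size, this is a question about finitely many unknown scalars. The difficulty is the quantification over all sizes. We remove it by showing that only two principles are needed beyond linear algebra.

The first compares orders of poles, and explains (1) and (2): a box with no pole at some point cannot worsen the pole of a signal there. The second is Tellegen's theorem, and explains (3): a static box can be moved across the pairing of a signal with an adjoint signal, even when the two are taken at different frequencies. We prove that any data compatible with these principles come from actual finite matrices.

As an application, one can decide whether a diagram is a well-posed causal system for *all* values of its components.

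One might expect the theory to become simpler for systems with one input and one output. In fact it becomes undecidable.

**Theorem B.** *Let $\mathsf k$ be $\mathbb Q$ or a finite field. Consider diagrams whose boxes are one constant square matrix of unknown size, one constant column and one constant row. The inclusions that hold for all values of these three boxes form a $\Pi^0_1$-complete set.*

### 1.3 Plan of the Paper and Original Contributions

Section 2 introduces diagrams with boxes and turns an inclusion into an orthogonality condition. Sections 3 and 4 treat the two principles in turn. Section 5 gives the algorithm, and Section 6 the undecidability result.

| Contribution | Statement |
|---|---|
| Local–global description of the signals a diagram can carry | Theorem 3.3 |
| Realisability of Tellegen families | Theorem 4.2 |
| Complete criterion for validity, over any field | Corollary 4.3 |
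| Decidability (Theorem A) | Theorem 5.1 |
| Decidability of uniform well-posedness and causality | Corollary 5.4 |
| Undecidability for one input and one output (Theorem B) | Theorem 6.1 |

### 1.4 Related Work

Complete equations for diagrams without boxes are due to Bonchi, Sobociński and Zanasi [5, 24] and to Baez and Erbele [2]. Inclusions are axiomatised in [4], and initialised time-domain semantics is studied in [6]. Boxes are used throughout graphical linear algebra, for instance in [13]. We know of no earlier decision procedure that takes account of their dependence on the delay.

The closest results are the test of Hutchinson and Czédli for identities of submodule lattices [11], and Hutchinson's extension of it to additive relations [10]. Their variables range over *all* submodules or relations. In our terms they treat unrestricted components, and they do not capture (1)–(3).

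Noncommutative rational identities can also be decided [8, 12, 22]. These concern generic matrices. For generic square matrices (3) is vacuous, and its content lies in the singular pencils.

Several ingredients of our proof are classical.

- The adjoint system of Section 2 is the elementary dual from the model theory of modules [18].
- Condition (C1) of Section 3 is a form of controlled invariance [23]. The last step in the proof of Theorem 3.3 is an explicit case of Serre vanishing on the projective line.
- The necessity of the conditions in Section 4 is Tellegen's theorem [21], whose forms for different frequencies are developed in [16].
- The interpolation step is related to the common solution of a left and a right matrix equation [17], and to Loewner realisation [14].
- Section 6 uses Conway's encoding of counter machines [7]. A related encoding into stream specifications appears in [9].

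### 1.5 Prerequisites and Notation

We fix a field $\mathsf k$ and put $K=\mathsf k(x)$. A *place* is either a monic irreducible polynomial, called a *finite* place, or the symbol $\infty$. We write $v_p$ for the valuation at $p$, with $v_\infty(f/g)=\deg g-\deg f$, and $\mathcal O_p$ for its valuation ring. For a set $S$ of places,

$$\mathcal O_S=\{f\in K \mid v_p(f)\ge 0\text{ for all }p\in S\}.$$

If $S$ contains every place, then $\mathcal O_S=\mathsf k$. If $\infty\notin S$, then $\mathcal O_S$ is a localisation of $\mathsf k[x]$, and hence a principal ideal domain.

A *$p$-lattice* in a finite-dimensional $K$-space is a finitely generated $\mathcal O_p$-submodule that spans it.

## 2 Circuits with Unknown Components

### 2.1 Syntax and Semantics

**Definition 2.1.** A *signature* consists of finitely many *sorts* and finitely many *boxes* $A\colon s\to t$ between sorts. Each box has a set $S_A$ of places, which either contains every place or does not contain $\infty$. In the first case $A$ is *static*.

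An *interpretation* $I$ assigns a width $d_s\in\mathbb N$ to each sort, and a $d_t\times d_s$ matrix $A^I$ over $\mathcal O_{S_A}$ to each box $A\colon s\to t$.

The usual assumptions on components are obtained as follows.

| Box | $S_A$ |
|---|---|
| static | all places |
| polynomial (finite impulse response) | all finite places |
| stable, for $\mathsf k=\mathbb Q$ | finite places with a complex root of modulus at most $1$ |
| causal | $\{x\}$ |
| unrestricted | $\emptyset$ |

**Definition 2.2.** *Circuits* are the arrows of the free coloured PROP on the following generators and their mirror images: the boxes and, at each sort, copy, discard, add, zero and multiplication by each element of $K$.

In an interpretation $I$, a wire of sort $s$ carries a vector of $K^{d_s}$. A generator denotes the graph of the evident linear map, and its mirror image denotes the converse relation. Relational composition and direct sum then assign a linear relation $[\![c]\!]_I$ to each circuit $c$.

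For circuits $c,d$ of the same type, $c\le d$ is *valid* if $[\![c]\!]_I\subseteq[\![d]\!]_I$ for every $I$.

**Remark 2.3.** The stream semantics of [24] is obtained by extending scalars to $\mathsf k((x))$, and so it has the same valid inclusions. Circuits can express kernels, images, sums and intersections. An equation amounts to two inclusions, and $c\le d$ amounts to the equation $c\cap d=c$. An unknown *relation* can be written as a span of two boxes out of a fresh sort.

### 2.2 From Inclusions to Tests

Every generator other than a box acts on each coordinate separately, and in the same way on all of them. The next definition separates this part of a circuit from the boxes.

**Definition 2.4.** A *system* $\mathcal Z$ consists of a finite-dimensional $K$-space $Z_s$ for each sort and, for each box $A\colon s\to t$, linear maps

$$Z_s\xrightarrow{\ \alpha_A\ }K^{m_A}\xleftarrow{\ \beta_A\ }Z_t .$$

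A *solution* in $I$ is a family of columns $z_s\in (Z_s)^{d_s}$ such that

$$A^I\,\alpha_A(z_s)=\beta_A(z_t)\qquad\text{for every box }A\colon s\to t.$$

The maps are applied entry by entry, and elements of $K^{m_A}$ are rows. Thus $\alpha_A(z_s)$ is a $d_s\times m_A$ matrix.

The *opposite* signature reverses each box and keeps its set of places. Transposing the matrices of $I$ gives an interpretation $I^{\mathsf T}$ of it.

**Definition 2.5.** A *test* consists of:

- a system $\mathcal Z$ over the signature;
- a system $\mathcal Y$ over the opposite signature, with maps $Y_t\xrightarrow{\sigma_A}K^{m'_A}\xleftarrow{\tau_A}Y_s$;
- $K$-bilinear forms $B_s\colon Y_s\times Z_s\to K$.

An interpretation $I$ *passes* the test if

$$\sum_s\sum_{i=1}^{d_s}B_s(w_{s,i},z_{s,i})=0$$

for every solution $z$ of $\mathcal Z$ in $I$ and every solution $w$ of $\mathcal Y$ in $I^{\mathsf T}$.

**Proposition 2.6.** *From circuits $c,d$ of the same type one can construct, by linear algebra over $K$, a test which $I$ passes exactly when $[\![c]\!]_I\subseteq[\![d]\!]_I$.*

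**Proof.** Attach an unknown vector to each wire of $c$, and let $X_s$ be the matrix whose columns are the unknowns of sort $s$. The generators impose equations

$$X_sH_s=0,\qquad A^IX_sP_A=X_tQ_A,$$

and the values on the two boundaries are the columns of the matrices $X_sE_s$. Here $P_A,Q_A,E_s$ select columns, and none of $H_s,P_A,Q_A,E_s$ depends on $I$. Define

$$Z_s=\{u\mid uH_s=0\},\qquad \alpha_A(u)=uP_A,\qquad \beta_A(u)=uQ_A.$$

The solutions of $\mathcal Z$ are the families $X_s$ above, read as columns of rows.

Describe $d$ in the same way, using primes, and write $\langle M,N\rangle=\operatorname{tr}(M^{\mathsf T}N)$. A linear functional on the boundary is given by matrices $\Gamma_s$. It vanishes on $[\![d]\!]_I$ exactly when its composite with the boundary map is a linear combination of the equations of $d$. This means that there are matrices $\Lambda_s$, $M_A$ such that, for all $X'$,

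$$\sum_s\langle\Gamma_s,X'_sE'_s\rangle=\sum_s\langle\Lambda_s,X'_sH'_s\rangle+\sum_{A\colon s\to t}\langle M_A,\,A^IX'_sP'_A-X'_tQ'_A\rangle .$$

Put $R_A=(A^I)^{\mathsf T}M_A$. Comparing coefficients of $X'_s$ turns the condition into

$$\Gamma_s(E'_s)^{\mathsf T}=\Lambda_s(H'_s)^{\mathsf T}+\sum_{A\text{ out of }s}R_A(P'_A)^{\mathsf T}-\sum_{A\text{ into }s}M_A(Q'_A)^{\mathsf T}.$$

This imposes the same linear condition, independent of $I$, on each row of the block matrix

$$\big(\,\Gamma_s\mid\Lambda_s\mid (R_A)_{A\text{ out of }s}\mid (M_A)_{A\text{ into }s}\,\big).$$

Let $Y_s$ be the space of rows satisfying it. Let $\sigma_A$, $\tau_A$ and $\gamma$ select the blocks $M_A$, $R_A$ and $\Gamma_s$ respectively, and put $B_s(w,u)=\gamma(w)(uE_s)^{\mathsf T}$.

Then $I$ passes the test exactly when every functional vanishing on $[\![d]\!]_I$ vanishes on $[\![c]\!]_I$. $\square$

## 3 The Core of a System

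The entries of a solution lie in the spaces $Z_s$, which do not depend on the widths. This section determines which elements can occur as entries.

**Definition 3.1.** A family of $K$-subspaces $W_s\subseteq Z_s$ is *admissible* if:

- **(C1)** $\beta_A(W_t)\subseteq\alpha_A(W_s)$ for every box $A\colon s\to t$;
- **(C2)** for every place $p$ there are $p$-lattices $L_{s,p}$ in $W_s$ such that $\beta_A(L_{t,p})\subseteq\alpha_A(L_{s,p})$ for every box $A\colon s\to t$ with $p\in S_A$.

The sum of two admissible families is admissible, so there is a largest one. We call it the *core* of $\mathcal Z$ and write it $Z^\circ$.

**Example 3.2.** For $r\in K$, the equation $Av=rv$ is the system with $Z=K$, $\alpha=1$ and $\beta=r$. A $p$-lattice $L$ in $K$ satisfies $rL\subseteq L$ exactly when $r\in\mathcal O_p$. So the core is zero exactly when $r$ has a pole in $S_A$. Law (1) is the case $r=1/x$, $p=x$, and law (2) is the case $r=x$, $p=\infty$.

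**Theorem 3.3.** *Let $\mathcal Z$ be a system.*

*(a) The entries of any solution, in any interpretation, lie in the core.*

*(b) Given finite sets $F_s\subseteq Z_s^\circ$, there are an interpretation and a solution $z$ in it such that each $F_s$ lies in the $\mathsf k$-span of the entries of $z_s$.*

We first record that (C2) is automatic at almost all places.

**Lemma 3.4.** *Suppose that $W$ satisfies (C1). Choose a basis $e_s$ of each $W_s$, written as a column, and matrices $C_A$ over $K$ with $\beta_A(e_t)=C_A\alpha_A(e_s)$. If no $C_A$ has a pole at $p$, then the $\mathcal O_p$-spans of the $e_s$ satisfy (C2) at $p$.*

**Proof.** The matrices $C_A$ exist by (C1), and their entries lie in $\mathcal O_p$. $\square$

**Proof of Theorem 3.3.** For (a), let $W_s$ be the $K$-span of the entries of $z_s$, and $L_{s,p}$ their $\mathcal O_p$-span. The equations defining a solution give (C1) and (C2), because $A^I$ has entries in $\mathcal O_p$ when $p\in S_A$.

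For (b), put $W=Z^\circ$. We proceed in three steps.

*Step 1: the finite places.* Take the lattices of Lemma 3.4 wherever that lemma applies, and lattices given by (C2) at the finitely many remaining places. Put

$$M_s=\bigcap_{p\neq\infty}L_{s,p}.$$

Then $M_s$ is a free $\mathsf k[x]$-module of finite rank, and $\mathcal O_pM_s=L_{s,p}$ for each finite $p$.

To see this, let $M^0$ be the $\mathsf k[x]$-span of $e_s$. Choose a nonzero polynomial $r$ with $r\mathcal O_pM^0\subseteq L_{s,p}\subseteq r^{-1}\mathcal O_pM^0$ for all finite $p$. The torsion module $r^{-1}M^0/rM^0$ is the direct sum of its localisations, and $M_s$ is the preimage of $\bigoplus_pL_{s,p}/r\mathcal O_pM^0$. Both claims follow.

Dividing all the lattices by one nonzero polynomial preserves (C2). We may therefore assume that $F_s\subseteq M_s$.

Now let $A\colon s\to t$ be a box and $u\in M_t$. By (C1), $\beta_A(u)$ has coordinates in $K$ with respect to a $\mathsf k[x]$-basis of $\alpha_A(M_s)$. By (C2), these coordinates lie in $\mathcal O_p$ for each finite $p\in S_A$. Hence

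$$\beta_A(M_t)\subseteq\mathcal O_{S_A\setminus\{\infty\}}\cdot\alpha_A(M_s).\tag{4}$$

*Step 2: bounding degrees.* For an integer $T$, put

$$U_s=M_s\cap x^TL_{s,\infty}.$$

In a basis of $M_s$, the elements of $U_s$ have polynomial coordinates of bounded degree. So $U_s$ is finite-dimensional over $\mathsf k$. These spaces increase with $T$ and exhaust $M_s$. Choose $T$ so large that each $U_s$ contains:

- the set $F_s$;
- a $\mathsf k[x]$-basis of $M_s$;
- a $K$-basis of $W_s\cap\ker\alpha_A$, for each static box $A$ out of $s$.

*Step 3: constructing the matrices.* We claim that, for every box $A\colon s\to t$,

$$\beta_A(U_t)\subseteq\mathcal O_{S_A}\cdot\alpha_A(U_s).\tag{5}$$

If $A$ is not static, this follows from (4), since $U_s$ generates $M_s$ and $\mathsf k[x]\subseteq\mathcal O_{S_A}$.

Suppose that $A$ is static, and let $u\in U_t$. By (4), and by (C2) at $\infty$, there are $m\in M_s$ and $l\in x^TL_{s,\infty}$ with

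$$\beta_A(u)=\alpha_A(m)=\alpha_A(l).$$

Let $f_1,\dots,f_n\in U_s$ be the chosen basis of $W_s\cap\ker\alpha_A$. Since $K=\mathsf k[x]+\mathcal O_\infty$, we can write $m-l=\sum_j(a_j+b_j)f_j$ with $a_j\in\mathsf k[x]$ and $b_j\in\mathcal O_\infty$. The element

$$u'=m-\sum_ja_jf_j=l+\sum_jb_jf_j$$

belongs both to $M_s$ and to $x^TL_{s,\infty}$. So $u'\in U_s$ and $\alpha_A(u')=\beta_A(u)$, which proves (5).

Finally, let $z_s$ list a $\mathsf k$-basis of $U_s$. By (5), there are matrices $A^I$ over $\mathcal O_{S_A}$ with $A^I\alpha_A(z_s)=\beta_A(z_t)$. $\square$

## 4 Realisability and Completeness

Theorem 3.3 treats the two systems of a test separately. We now describe how their solutions can pair when they use the same matrices.

Let $R=K\otimes_{\mathsf k}K$. We write $y$ for the variable of the first factor and $x$ for that of the second. Then $R$ is obtained from $\mathsf k[x,y]$ by inverting the nonzero polynomials in $x$ alone and those in $y$ alone. Let $\mu\colon R\to K$ be the substitution $y\mapsto x$.

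Fix a test. For a family of tensors $g_s\in Y_s\otimes_{\mathsf k}Z_s$ and a box $A\colon s\to t$, put

$$\delta_A(g)=(\sigma_A\otimes\beta_A)(g_t)-(\tau_A\otimes\alpha_A)(g_s).$$

This is an $m'_A\times m_A$ matrix over $R$. Also put $B(g)=\sum_sB_s(g_s)$, where $B_s(w\otimes z)=B_s(w,z)$.

**Definition 4.1.** A *Tellegen family* is a family $g_s\in Y_s^\circ\otimes_{\mathsf k}Z_s^\circ$ such that $\delta_A(g)=0$ for every static box, and $\mu(\delta_A(g))=0$ for every other box.

This definition mentions no widths and no interpretation.

**Theorem 4.2 (Realisability).** *A family $g$ is a Tellegen family if and only if there are an interpretation $I$, a solution $z$ of $\mathcal Z$ in $I$, and a solution $w$ of $\mathcal Y$ in $I^{\mathsf T}$ such that*

$$g_s=\sum_{i=1}^{d_s}w_{s,i}\otimes z_{s,i}\qquad\text{for every sort }s.\tag{6}$$

**Proof.** Suppose that (6) holds. By Theorem 3.3(a), $g_s\in Y^\circ_s\otimes_{\mathsf k}Z^\circ_s$. The equations satisfied by $z$ and $w$ give

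$$\delta_A(g)=\sigma_A(w_t)(y)^{\mathsf T}\,\big(A^I(x)-A^I(y)\big)\,\alpha_A(z_s)(x).$$

This vanishes at $y=x$, and it vanishes identically if $A^I$ is constant.

Conversely, let $g$ be a Tellegen family. Each $g_s$ is a finite sum of elementary tensors. Apply Theorem 3.3(b) to their right factors and, separately, to their left factors. We obtain a solution $z^1$ of $\mathcal Z$ in some $I_1$, a solution $w^2$ of $\mathcal Y$ in some $I_2^{\mathsf T}$, and matrices $G_s$ over $\mathsf k$ with

$$g_s=\sum_{i,j}(G_s)_{ij}\;w^2_{s,i}\otimes z^1_{s,j}.$$

We join $I_1$ and $I_2$ into one interpretation. Fix a box $A\colon s\to t$, with matrices $A_1$ in $I_1$ and $A_2$ in $I_2$, and put

$$a=\alpha_A(z^1_s),\qquad b=\sigma_A(w^2_t)^{\mathsf T},\qquad \Delta=G_tA_1-A_2G_s .$$

The matrix $\Delta$ has entries in $\mathcal O_{S_A}$. Since $\beta_A(z^1_t)=A_1a$ and $\tau_A(w^2_s)^{\mathsf T}=bA_2$, we have

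$$\delta_A(g)=b(y)\,\big(G_tA_1(x)-A_2(y)G_s\big)\,a(x).\tag{7}$$

We claim that there is a square matrix $\Pi$ over $\mathcal O_{S_A}$ with

$$\Pi a=a\qquad\text{and}\qquad b\,\Delta\,\Pi=0.\tag{8}$$

Suppose first that $A$ is static. Write $a=\sum_jr_ja_j$, where the matrices $a_j$ are constant and the $r_j\in K$ are linearly independent over $\mathsf k$. By (7), $b(y)\Delta a(x)=0$ over $K\otimes_{\mathsf k}K$. Hence $b\Delta a_j=0$ for every $j$. Take for $\Pi$ a constant projection onto the span of the columns of all the $a_j$.

Suppose now that $A$ is not static. Then (7) gives $b\Delta a=0$ over $K$. Consider the vectors over $\mathcal O_{S_A}$ that lie in the $K$-span of the columns of $a$. They form a submodule with torsion-free quotient. Since $\mathcal O_{S_A}$ is a principal ideal domain, this submodule is a direct summand, and we take for $\Pi$ a projection onto it. This proves (8).

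Define $I$ by adding the widths of $I_1$ and $I_2$ and setting

$$A^I=\begin{pmatrix}A_1&0\\ \Delta\Pi&A_2\end{pmatrix},\qquad z_s=\begin{pmatrix}z^1_s\\ G_sz^1_s\end{pmatrix},\qquad w_s=\begin{pmatrix}0\\ w^2_s\end{pmatrix}.$$

The matrix $A^I$ has entries in $\mathcal O_{S_A}$. By (8),

$$A^I\alpha_A(z_s)=\begin{pmatrix}A_1a\\ \Delta a+A_2G_sa\end{pmatrix}=\begin{pmatrix}A_1a\\ G_tA_1a\end{pmatrix}=\beta_A(z_t),$$

$$\sigma_A(w_t)^{\mathsf T}A^I=(\,b\Delta\Pi\ \ \ bA_2\,)=(\,0\ \ \ bA_2\,)=\tau_A(w_s)^{\mathsf T}.$$

So $z$ and $w$ are solutions, and (6) holds by the choice of the $G_s$. $\square$

**Corollary 4.3 (Completeness).** *Over any field $\mathsf k$, an inclusion $c\le d$ is valid if and only if $B(g)=0$ for every Tellegen family $g$ of its test.*

**Proof.** For $g$ as in (6), $B(g)$ is the sum in Definition 2.5. Apply Proposition 2.6 and Theorem 4.2. $\square$

**Example 4.4.** Let $E,A\colon s\to t$. Law (3) says that $\lambda^{\mathsf T}Av=0$ whenever $Ev=xAv$ and $E^{\mathsf T}\lambda=xA^{\mathsf T}\lambda$. This is a test in which all spaces equal $K$, with $\beta_E=\tau_E=x$ and all other maps equal to the identity. We find

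$$\delta_A(g)=g_t-g_s,\qquad \delta_E(g)=xg_t-yg_s,\qquad B(g)=\mu(g_t).$$

If both boxes are static, then $(x-y)g_t=0$. So $g_t=0$, and the law is valid.

If $E$ is merely polynomial, then $\delta_E(g)$ need only vanish at $y=x$. Now $g_s=g_t=1$ is a Tellegen family, realised by the counterexample $E=x$, $A=1$.

## 5 Decidability

In this section $\mathsf k$ is $\mathbb Q$ or a finite field, and each set $S_A$ comes with a membership test. All the classes in §2.1 have one. Over these fields one can factor polynomials in one variable over $\mathsf k$ and over $K$.

**Theorem 5.1.** *Validity of $c\le d$ is decidable. If the inclusion is not valid, an interpretation in which it fails can be computed.*

The main task is to compute the core, since (C2) quantifies over lattices with no evident bound.

### 5.1 Computing the Core

We use two classical facts.

- The theory of algebraically closed, nontrivially valued fields eliminates quantifiers in the language of rings with the relation $v(a)\le v(b)$ [19]. The elimination is effective, because the theory is recursively axiomatised.
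- Every finite extension of $K$ is generated by one element. In characteristic $\ell>0$ this holds because $[K:K^\ell]=\ell$ [3].

Fix a place $p$. Let $\Omega$ be an algebraic closure of $K$, with a $\mathbb Q$-valued valuation extending $v_p$, and let $\mathcal O$ be its valuation ring. We can compute $v_p$ on $K$. By the first fact, we can therefore decide first-order sentences about $\Omega$ with parameters in $K$.

Let $W$ be a family of subspaces of $\mathcal Z$. Call a family of finitely generated $\mathcal O$-submodules $L_s\subseteq\Omega\otimes_KW_s$ *closed* if

$$\beta_A(L_t)\subseteq\alpha_A(L_s)\qquad\text{for every }A\colon s\to t\text{ with }p\in S_A.$$

Let $D_s$ be the union of the modules $L_s$ over all closed families. Sums and scalar multiples of closed families are closed, so $D_s$ is an $\Omega$-subspace. Put

$$W^p_s=D_s\cap W_s.$$

**Lemma 5.2.**

*(a) Every admissible family contained in $W$ is contained in $W^p$.*

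*(b) If $W^p=W$, then $W$ satisfies (C2) at $p$.*

*(c) The family $W^p$ can be computed.*

**Proof.** (a) The $p$-lattices of an admissible family generate a closed family.

(b) Choose a basis of each $W_s$, and let $J_s$ be its $\mathcal O_p$-span. By adding finitely many closed families, we obtain a closed family $L$ with $J_s\subseteq L_s$ for all $s$. Let $\pi$ be a uniformiser at $p$. As the valuation is $\mathbb Q$-valued, there is an $n\geq 0$ with $L_s\subseteq\pi^{-n}\mathcal OJ_s$ for all $s$. Define

$$L^0_s=\pi^{-n}J_s,$$

$$L^{j+1}_t=\{u\in L^j_t\mid\beta_A(u)\in\alpha_A(L^j_s)\text{ for all }A\colon s\to t\text{ with }p\in S_A\}.$$

Thus $L^{j+1}_t$ is the kernel of an $\mathcal O_p$-linear map $L^j_t\to\bigoplus_AK^{m_A}/\alpha_A(L^j_s)$. The ring $\mathcal O$ is torsion-free, and hence flat, over $\mathcal O_p$. So the modules $\mathcal OL^j_s$ obey the same recursion.

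Since $L$ is closed, induction gives $L_s\subseteq\mathcal OL^j_s$ for all $j$. Computing in an $\mathcal O_p$-basis of $L^j_s$ shows that $\mathcal OL^j_s\cap W_s=L^j_s$. Hence

$$J_s\subseteq L^j_s\subseteq\pi^{-n}J_s .$$

The quotient $\pi^{-n}J_s/J_s$ has finite length, so the descending sequence $L^j$ becomes constant. Its final value is a family of $p$-lattices satisfying (C2).

(c) Put $r_s=\dim W_s$, and use coordinates in a basis of $W_s$. A finitely generated submodule of $\Omega^{r_s}$ over a valuation ring can be generated by $r_s$ elements. So the condition $u\in D_s$ is a first-order formula with parameters in $K$. It asserts the existence of $r_t$ generators for each $L_t$, and of coefficients in $\mathcal O$ witnessing both closedness and $u\in L_s$.

The subspace $D_s$ is defined by linear equations over some finite extension $K(\theta)$. Enumerate the pairs consisting of an irreducible polynomial $h\in K[\xi]$ and a matrix $Q(\xi)$ over $K[\xi]$ with entries of degree less than $\deg h$. For each pair, decide the sentence

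$$\exists\theta\;\big(h(\theta)=0\ \wedge\ \forall u\,(u\in D_s\leftrightarrow Q(\theta)u=0)\big).$$

The search eventually finds a pair for which it is true. The powers $1,\theta,\dots,\theta^{\deg h-1}$ are linearly independent over $K$. So $W^p_s$ is the common kernel of the coefficient matrices of $Q(\xi)$. $\square$

**Proposition 5.3.** *The core of a system can be computed.*

**Proof.** Start with $W=Z$ and repeat the following.

1. If (C1) fails for a box $A\colon s\to t$, replace $W_t$ by $W_t\cap\beta_A^{-1}(\alpha_A(W_s))$ and begin the next round.
2. Otherwise, compute matrices $C_A$ as in Lemma 3.4, and the finite set $P$ of their poles.
3. Compute $W^p$ for each $p\in P$. If some $W^p\neq W$, replace $W$ by it and begin the next round. If not, stop.

Every replacement lowers $\sum_s\dim W_s$, so the procedure stops. It maintains $Z^\circ\subseteq W$, by (C1) for $Z^\circ$ and by Lemma 5.2(a). The final family is admissible by Lemmas 3.4 and 5.2(b), and is therefore the core. $\square$

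### 5.2 The Decision Procedure

**Proof of Theorem 5.1.** Construct the test of Proposition 2.6, and compute bases of the cores $Y^\circ$ and $Z^\circ$. In these bases a family $g$ is a vector in $R^n$ for some $n$. The conditions of Definition 4.1 take the form

$$Ng=0,\qquad N'\mu(g)=0,$$

and $B(g)=\varphi\,\mu(g)$. Here $N$ is a matrix over $R$, $N'$ is a matrix over $K$, and $\varphi$ is a row over $K$. All three can be computed.

After multiplying $N$ by a unit of $R$, we may assume that its entries lie in the Euclidean ring $K[y]$. Column reduction gives a basis $g^1,\dots,g^r$ of its kernel over $K[y]$. Since $R$ is a localisation of $K[y]$, these vectors also generate its kernel over $R$. Consequently

$$\{\mu(g)\mid Ng=0\}=\operatorname{span}_K\{\mu(g^1),\dots,\mu(g^r)\}.$$

By Corollary 4.3, the inclusion is valid exactly when $\varphi$ vanishes on the intersection of this space with $\ker N'$. Gaussian elimination over $K$ decides this.

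If the answer is negative, enumerate interpretations until one violates the inclusion. $\square$

### 5.3 Applications

The realisability theorem of [24] gives a causal reading of a circuit with known coefficients. We can now decide whether a given reading is correct for all values of unknown ones.

**Corollary 5.4.** *It is decidable whether a circuit $c$ denotes a function from its left to its right boundary in every interpretation. It is also decidable whether it always denotes a causal function, that is, one whose matrix has no pole at $x=0$.*

**Proof.** A linear relation is total when $\mathsf{discard}\le c\,;\mathsf{discard}$, and single-valued when $\mathsf{zero}\,;c\le\mathsf{zero}$. This settles the first question.

Suppose that $c$ always denotes a matrix $C$. Add a fresh causal box from each output port to each input port, and let $G$ be the block matrix they form. We claim that $C$ is always causal exactly when $\ker(1-xGC)=0$ is valid.

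If $C$ is causal, then $\det(1-xGC)$ has value $1$ at $x=0$, and so the kernel is zero. Suppose instead that an entry $C_{ij}$ has a pole at $0$. With $e_i,e_j$ the standard basis vectors, the matrix $G=(xC_{ij})^{-1}e_je_i^{\mathsf T}$ is causal, and $(1-xGC)e_j=0$. $\square$

The next example shows that comparing orders of poles has real computational content.

**Example 5.5.** Consider finitely many constraints $o_i\ge e+\min(o_j,o_l)$, with $e\in\mathbb Z$ and unknowns in $\mathbb Z\cup\{\infty\}$. For each constraint take two fresh causal boxes $A,A'$ and impose

$$u_i=x^e(Au_j+A'u_l).$$

These equations force $u_1=0$ in every interpretation exactly when the constraints have no solution with $o_1$ finite.

Indeed, the orders at $0$ of vectors $u_i$ satisfying the equations solve the constraints. Conversely, given a solution of the constraints, take width one and $u_i=x^{o_i}$, where $x^\infty=0$. If $o_i$ is finite and the minimum is attained at $j$, put $A=x^{o_i-o_j-e}$ and $A'=0$. The case of $l$ is symmetric, and if $o_i=\infty$ put $A=A'=0$.

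Solving such constraints is equivalent to solving mean payoff games [1]. So, with exponents of $x$ written in binary, a polynomial-time version of Theorem 5.1 would solve those games in polynomial time.

## 6 Systems with One Input and One Output

The constructions of Sections 3 and 4 enlarge the widths of all sorts. We now forbid this for one sort.

Consider the signature with sorts $\mathbf 1$ and $s$ and three static boxes

$$\mathsf{in}\colon\mathbf 1\to s,\qquad A\colon s\to s,\qquad \mathsf{out}\colon s\to\mathbf 1 .$$

Call an inclusion *SISO-valid* if it holds in all interpretations with $d_{\mathbf 1}=1$. These interpretations are the strictly proper state-space systems with a single input and a single output.

**Theorem 6.1.** *Let $\mathsf k$ be $\mathbb Q$ or a finite field. The set of SISO-valid inclusions is $\Pi^0_1$-complete.*

**Proof.** Counterexamples can be enumerated, so the set is $\Pi^0_1$.

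For hardness, put $u(n)=\mathsf{out}\,A^n\,\mathsf{in}\in\mathsf k$. For $m\ge1$ and $i\ge0$, an ordinary signal flow graph with one delayed feedback loop denotes the scalar

$$T_{m,i}=\mathsf{out}\,A^i(1-xA^m)^{-1}\,\mathsf{in}=\sum_{j\ge0}u(mj+i)\,x^j .$$

Thus circuits can compare arithmetic subsequences of $u$.

*Encoding a machine.* Take a deterministic two-counter machine [15] with states $0,\dots,Q-1$. These include an initial state $q_0$ and two halting states, $\mathsf{acc}$ and $\mathsf{rej}$.

A *configuration* is a pair $(q,N)$ with $N\ge1$, and its code is $\langle q,N\rangle=QN+q$. The counters are the exponents of $2$ and $3$ in $N$, and the prime $5$ serves as a clock. For $r\in\{2,3\}$:

- an increment sends $(q,N)$ to $(q',5rN)$;
- a test sends $(q,N)$ to $(q',5N/r)$ if $r$ divides $N$, and to $(q'',5N)$ otherwise.

Every step increases $N$. The run starts at $(q_0,1)$.

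Write $N=6j+i$ with $1\le i\le6$ and $j\ge0$. For a non-halting state $q$, the successor of $(q,N)$ is $(\hat q,\lambda N)$, where $\hat q$ and $\lambda$ depend only on $q$ and $i$. The numbers $6\lambda$ and $\lambda i$ are positive integers. Define

$$F_{q,i}=T_{6Q,\;Qi+q}-T_{6\lambda Q,\;\lambda Qi+\hat q},\qquad F_{\mathsf{rej}}=T_{Q,\;Q+\mathsf{rej}}.$$

These finitely many scalars all vanish exactly when both of the following hold:

(i) $u$ has the same value at the code of each non-halting configuration and at the code of its successor;

(ii) $u$ vanishes at the codes of all rejecting configurations.

Let $c$ and $d$ be circuits, with one port of sort $\mathbf 1$, that denote

$$[\![c]\!]=\{v\in K\mid F_{\mathsf{rej}}v=0\text{ and }F_{q,i}v=0\text{ for all }q,i\},$$

$$[\![d]\!]=\{v\in K\mid u(\langle q_0,1\rangle)\,v=0\}.$$

Because $v$ is a scalar, $[\![c]\!]$ equals $K$ if (i) and (ii) hold, and is zero otherwise. So $c\le d$ is SISO-valid exactly when every system satisfying (i) and (ii) has $u(\langle q_0,1\rangle)=0$.

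*Rejecting machines.* If the run rejects, then (i) and (ii) give $u(\langle q_0,1\rangle)=0$. The inclusion is SISO-valid.

*Accepting machines.* Suppose that the run ends at $(\mathsf{acc},N^*)$. Only finitely many configurations lead to this one, since $N$ increases at every step. Let $u$ be the indicator function of their codes, including the code of $(\mathsf{acc},N^*)$ itself. It satisfies (i) and (ii), and $u(\langle q_0,1\rangle)=1$.

This sequence comes from a system. Choose $D$ beyond its support, and let $A$ be the nilpotent shift $e_n\mapsto e_{n+1}$ on a basis $e_0,\dots,e_D$, with $Ae_D=0$. Put $\mathsf{in}=e_0$ and $\mathsf{out}(e_n)=u(n)$. So the inclusion is not SISO-valid.

*Conclusion.* The accepting machines and the rejecting machines form an effectively inseparable pair of sets. The machines whose inclusion is not SISO-valid form a recursively enumerable set, which contains the first and avoids the second. Such a set is creative, and hence $\Sigma^0_1$-complete by Myhill's theorem [20]. $\square$

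**Corollary 6.2.** *No proof system with a recursively enumerable set of theorems is sound and complete for the SISO-valid equations.*

**Proof.** By Remark 2.3, it would enumerate the SISO-valid inclusions, contrary to Theorem 6.1. $\square$

## 7 Conclusions and Future Directions

Once a signal flow diagram contains unknown components, its laws depend on where those components may have poles and on whether they vary with frequency. Corollary 4.3 shows exactly how these assumptions act, and Theorem 5.1 turns the answer into an algorithm. Theorem 6.1 shows that the algorithm depends on leaving every width free.

Three matters are not settled here.

**Axioms.** Our completeness theorem is a criterion, and we have not turned it into a presentation by finitely many schemes of diagram equations. Example 4.4 suggests that such a presentation should provide a second, auxiliary delay.

**Complexity.** We give no bound on the running time or on the size of a counterexample. The unbounded search in the decision procedure is that of Lemma 5.2(c). Example 5.5 indicates an obstacle to a polynomial bound.

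**Other semantics.** We have used the Laurent series semantics of [24], in which every nonzero polynomial is invertible. It does not see autonomous behaviour, so our results do not address controllability in the sense of Willems. The corresponding question for behaviours over $\mathsf k[x,x^{-1}]$, and for systems with several independent delays, is left open.
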